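# Quartic Color Factors in the Four-Loop Evolution of the Polarized Parton Densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** QCD analyses of polarized deep-inelastic scattering currently stop at next-to-next-to-leading order, because the four-loop polarized singlet anomalous dimensions are unknown. Their terms with quartic Casimir invariants are derived here for all odd moments $N\ge3$, without a four-loop calculation. They are expressed through known unpolarized anomalous dimensions and three-loop Wilson coefficients of $g_1(x,Q^2)$. We obtain these terms completely for $\Delta\gamma_{qq}$, $\Delta\gamma_{qg}$ and $\Delta\gamma_{gq}$, and up to one function for $\Delta\gamma_{gg}$. This fixes the quartic part of the N³LO slope of $g_1$. In the unpolarized case the method reproduces the results of direct four-loop computations.

## 1 Introduction

Polarized deep-inelastic scattering measures the helicity distributions of the partons in the nucleon and, through the scaling violations of $g_1(x,Q^2)$, the strong coupling constant. In a next-to-leading order analysis of the world data, Blümlein and Böttcher [1] obtained $\alpha_s(M_Z^2)=0.1132^{+0.0056}_{-0.0095}$. The largest contribution to this error is the renormalization scale dependence, which reflects missing higher orders. Since then the three-loop anomalous dimensions [2] and Wilson coefficients [3] have been computed, and global fits have reached NNLO [4]. At four loops (N³LO) the non-singlet [5] and the unpolarized singlet [6] anomalous dimensions are now known. For the polarized singlet we know only of large-$n_f$ results [7], end-point logarithms [8] and information on the first moment.

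In this note we determine a class of four-loop polarized singlet terms exactly in $N$: those with quartic Casimir invariants, which are absent at lower orders. They consist of eight unknown functions. We obtain six of them individually and one combination of the other two, see Eq. (13).

Moch, Ruijl, Ueda, Vermaseren and Vogt [9] pointed out that the unpolarized quartic terms behave like leading-order quantities. They used a supersymmetric relation for them and found the unpolarized analog of Eq. (5) in their computed moments. We derive Eq. (5) and combine it with two further tools. These are the supersymmetric relations between polarized and unpolarized kernels [10], and the formula of Manohar, Nason, Salam and Zanderighi for the photon density [11]. The latter separates color factors that supersymmetry leaves mixed.

The result improves the evolution equations used in analyses like [1]. It does not complete them at N³LO, and we perform no fit and give no new value of $\alpha_s$.

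## 2 The Analysis

We work in Mellin space, with $n_f$ massless quarks in a representation $R$ of a simple gauge group and $a=\alpha_s/4\pi$. The evolution equations read

$$
\frac{d}{d\ln\mu^2}\begin{pmatrix}\Delta\Sigma\\ \Delta G\end{pmatrix}
=-\sum_{k\ge0}a^{k+1}\Delta\gamma^{(k)}(N)\begin{pmatrix}\Delta\Sigma\\ \Delta G\end{pmatrix},
\qquad \frac{da}{d\ln\mu^2}=-\sum_{k\ge0}\beta_ka^{k+2}.\tag{1}
$$

Symbols without $\Delta$ denote the unpolarized anomalous dimensions, which are defined at even $N$. Let $n_R$ and $n_A$ be the dimensions of $R$ and of the adjoint representation $A$. We write $d_{xy}=d_x^{abcd}d_y^{abcd}$, where $d_x^{abcd}$ is the trace of four generators averaged over their orderings. The sign $\doteq$ means equality of the terms containing some $d_{xy}$.

Closing the color lines of a $k$-loop two-parton matrix element gives a color graph with $2k$ cubic vertices. The same holds for the $O(a^k)$ correction to the correlator of two twist-2 operators. An invariant $d_{xy}$ requires eight vertices, forming two loops joined by four gluon lines [12]. It is therefore absent for $k\le3$, and at four loops the possible terms are

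$$
\begin{aligned}
\Delta\gamma_{qq}^{(3)}&\doteq\frac{d_{RA}}{n_R}E+n_f\frac{d_{RR}}{n_R}(H+P), &
\Delta\gamma_{qg}^{(3)}&\doteq n_f\frac{d_{RA}}{n_A}X'+n_f^2\frac{d_{RR}}{n_A}Y',\\
\Delta\gamma_{gq}^{(3)}&\doteq\frac{d_{RA}}{n_R}X+n_f\frac{d_{RR}}{n_R}Y, &
\Delta\gamma_{gg}^{(3)}&\doteq\frac{d_{AA}}{n_A}U+n_f\frac{d_{RA}}{n_A}V+n_f^2\frac{d_{RR}}{n_A}W .
\end{aligned}\tag{2}
$$

Here $E$ and $H$ are the non-singlet terms. By helicity conservation they are those of the unpolarized $\gamma_{\rm ns}^{(3)-}$ [2], and so they are known [5]. The pure-singlet term is $P$. It has no partner with $d_{RA}$, since the two quark lines and an adjoint loop would need more than eight vertices.

A finite renormalization $1+az_1+a^2z_2+\dots$ of the operators changes $\Delta\gamma^{(3)}$ by multiples of $[z_k,\Delta\gamma^{(3-k)}]$ and $\beta_{3-k}z_k$ with $1\le k\le3$, and by higher products of such lower-order quantities. None of these contains a $d_{xy}$. The functions in (2) are thus the same in the $\overline{\rm MS}$ and Larin schemes. We now impose three constraints on the eight unknown ones, for odd $N\ge3$. Throughout, $\eta=1/[N(N+1)]$.

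The first constraint relates the off-diagonal entries. In $4-2\epsilon$ dimensions the coupling has a fixed point at $\epsilon=-\beta_0a-\beta_1a^2-\dots$. There the correlators of gauge-invariant operators are conformally invariant, order by order in $a$ [13]. The polarized operators of the Larin scheme, with the $\varepsilon$-tensor removed, are

$$
\bar\psi\,\gamma^{[+}\gamma^i\gamma^{j]}(\nabla^+)^{N-1}\psi,\qquad F^{+[i}(\nabla^+)^{N-2}F^{+j]},
$$

with $i,j$ transverse and $\nabla$ the covariant derivative. Adding total derivatives turns them into conformal primaries and leaves their mixing matrix $\Delta\gamma$ unchanged.

Let $M$ be the $2\times2$ matrix of two-point normalizations of these primaries. The eigenvalues of $\Delta\gamma$ are distinct, because $\Delta\gamma^{(0)}_{qg}\Delta\gamma^{(0)}_{gq}>0$. Primaries of different dimension are orthogonal, so $M$ is diagonal in the eigenbasis of $\Delta\gamma$. In any basis this gives

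$$
\Delta\gamma\,M=M\,\Delta\gamma^{T}.\tag{3}
$$

The total-derivative terms are fixed by orthogonality to the descendants of lower-spin operators. Hence $M$ through $O(a^3)$ is built from correlators through $O(a^3)$ and from $\beta_0,\beta_1,\beta_2$, and it contains no $d_{xy}$. Its lowest order $M^{(0)}$ is diagonal. The $O(a)$ part and the quartic $O(a^4)$ part of (3) therefore have the same form,

$$
\Delta\gamma^{(0)}_{qg}M^{(0)}_{gg}=\Delta\gamma^{(0)}_{gq}M^{(0)}_{qq},\qquad
\Delta\gamma^{(3)}_{qg}M^{(0)}_{gg}\doteq\Delta\gamma^{(3)}_{gq}M^{(0)}_{qq}.\tag{4}
$$

We insert $\Delta\gamma^{(0)}_{qg}=-4T_Fn_f(N-1)\eta$, $\Delta\gamma^{(0)}_{gq}=-2C_F(N+2)\eta$ and $T_F/C_F=n_R/n_A$. This yields

$$
\Delta\gamma^{(3)}_{qg}\doteq 2n_f\frac{n_R}{n_A}\,\frac{N-1}{N+2}\,\Delta\gamma^{(3)}_{gq}.\tag{5}
$$

The second constraint comes from the case $R=A$, $n_f=1/2$. This describes one adjoint Majorana fermion, i.e. $\mathcal N=1$ super Yang–Mills theory. In a scheme that preserves supersymmetry the twist-2 anomalous dimensions obey linear relations [10], which we recall in our normalization.

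Let $\lambda,F$ be the positive-helicity light-cone components of the fermion field and the field strength, and let $\nabla=\nabla^+$. Two supercharges commute with $\nabla$ and act as

$$
\mathcal Q\lambda=F,\quad \mathcal Q\bar F=\nabla\bar\lambda,\qquad
\bar{\mathcal Q}F=\nabla\lambda,\quad \bar{\mathcal Q}\bar\lambda=\bar F,
$$

with all other variations vanishing. Define $O^q_N=\bar\lambda\nabla^{N-1}\lambda$, $O^g_N=-\bar F\nabla^{N-2}F$ and $\omega_N=\bar\lambda\nabla^{N-1}F$. Up to total derivatives,

$$
\mathcal Q\,O^q_N=-\omega_N,\qquad \mathcal Q\,O^g_N=\omega_N,\qquad
\bar{\mathcal Q}\,\omega_{N-1}=-(O^q_N+O^g_N).\tag{6}
$$

The operator $\omega_1$ is the supercurrent, so $O^q_2+O^g_2$ is the energy-momentum tensor. Each further derivative multiplies both one-parton matrix elements by the same factor, and partons of negative helicity contribute with the sign $(-1)^N$. Hence $O^{q}_N$ and $O^g_N$ give the moments of the fermion and gluon densities with a common normalization. These are unpolarized for even $N$ and polarized for odd $N$.

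The operator $\omega_N$ is the only twist-2 operator with its quantum numbers, so it has a single anomalous dimension $\gamma_\omega(N)$. The supercharges commute with $d/d\ln\mu^2$. The last relation in (6) then shows that both column sums of the anomalous dimension matrix equal $\gamma_\omega(N-1)$. Applying $\mathcal Q$ to the evolution equation of $O^q_N$ shows that its $qq$ entry minus its $qg$ entry equals $\gamma_\omega(N)$. Both statements hold for even and for odd $N$.

These relations carry over to the quartic terms in the $\overline{\rm MS}$ scheme. Operator redefinitions do not affect those terms, and a redefinition of the coupling adds at most a multiple of the one-loop matrix, which obeys the same relations. Let a hat denote the coefficient of $d_{AA}/n_A$ at four loops for $R=A$, $n_f=1/2$. Eliminating $\gamma_\omega$ gives

$$
\begin{aligned}
\Delta\hat\gamma_{qq}+\Delta\hat\gamma_{gq}=\Delta\hat\gamma_{qg}+\Delta\hat\gamma_{gg}&=L_-\equiv\hat\gamma_{qq}(N-1)-\hat\gamma_{qg}(N-1),\\
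\Delta\hat\gamma_{qq}-\Delta\hat\gamma_{qg}&=L_+\equiv\hat\gamma_{qq}(N+1)+\hat\gamma_{gq}(N+1).
\end{aligned}\tag{7}
$$

The right-hand sides are known unpolarized quantities [6, 9]. Their difference equals $\Delta\hat\gamma_{qg}+\Delta\hat\gamma_{gq}$, and (5) fixes the ratio of these two entries to $(N-1)/(N+2)$. With $\delta=(L_--L_+)/(2N+1)$ we find

$$
\begin{aligned}
\Delta\hat\gamma_{gq}&=X+\tfrac12Y=(N+2)\,\delta,\\
\Delta\hat\gamma_{qq}&=E+\tfrac12(H+P)=L_--(N+2)\,\delta,\\
\Delta\hat\gamma_{gg}&=U+\tfrac12V+\tfrac14W=L_--(N-1)\,\delta .
\end{aligned}\tag{8}
$$

The third constraint determines $Y$ and $W$. At three loops the two photons of the Compton amplitude can for the first time couple to different quark lines. With $d^{abc}=\frac12{\rm tr}_R\,T^a\{T^b,T^c\}$, these contributions to the moments of $g_1$ have the form

$$
2g_1(N)\supset a^3\,d^{abc}d^{abc}\sum_fe_f\Big[\frac{\mathcal C_q(N)}{n_R}\sum_qe_q(\Delta q+\Delta\bar q)+\frac{\mathcal C_g(N)}{n_A}\sum_fe_f\,\Delta G\Big].\tag{9}
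$$

The functions $\mathcal C_{q,g}$ are part of the three-loop Wilson coefficients of [3].¹ The polarized photon density is given, to all orders in $a$, by [11]

$$
\Delta f_\gamma(x,\mu^2)=\frac1{2\pi\alpha(\mu^2)}\int_x^1\frac{dz}z\int^{\mu^2/(1-z)}\frac{dQ^2}{Q^2}\,\alpha^2(Q^2)\,(4-2z)\,g_1\!\left(\frac xz,Q^2\right)+\rho .\tag{10}
$$

The remainder $\rho$ consists of target mass terms, whose $\mu$-dependence is power suppressed, and of the finite conversion to the $\overline{\rm MS}$ scheme. At $O(\alpha a^k)$ this conversion is built from $k$-loop Wilson coefficients, and its $\mu$-derivative is $O(\alpha a^{k+1})$.

The charge structures in (9) start at $a^3$. In the derivative of (10), the term $\rho$ and the factor $1/(1-z)$ in the upper limit therefore affect them only at $O(\alpha a^4)$. Since $\int_0^1dz\,z^{N-1}(2-z)=(N+2)\eta$, these structures obey, at $O(\alpha a^3)$,

$$
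\frac{d\Delta f_\gamma(N)}{d\ln\mu^2}=\frac{\alpha}{4\pi}\,2(N+2)\eta\cdot 2g_1(N).\tag{11}
$$

Now consider the graphs that contribute to $Y$. All eight color vertices lie on the external quark line and on one closed quark loop. The two are joined by four gluons, one of which carries the operator. In every ordering of the gluons $d_{RR}$ has coefficient one, and the counterterm graphs contain no $d_{RR}$. So $Y$ is the pole coefficient of the abelian sum of these graphs.

Replacing the gluon that carries the operator by a photon gives exactly the graphs behind the $\mathcal C_q$ term in (11). In each of them $d^{abc}d^{abc}$ again has coefficient one. The two pole coefficients are therefore equal.

For $W$ there are two closed loops joined by four gluons. One gluon carries the operator, and one is cut to form the external legs. If these are different gluons, the same argument gives the $\mathcal C_g$ term in (11). If they are the same gluon, one has the abelian light-by-light self-energy. It contributes minus the $n_f^2d_{RR}/n_A$ term of [14]

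$$
\beta_3\doteq\frac{d_{AA}}{n_A}\Big(\frac{704}3\zeta_3-\frac{80}9\Big)
+n_f\frac{d_{RA}}{n_A}\Big(\frac{512}9-\frac{1664}3\zeta_3\Big)
+n_f^2\frac{d_{RR}}{n_A}\Big(\frac{512}3\zeta_3-\frac{704}9\Big).\tag{12}
$$

Combining this with (5) and (8), we obtain for all odd $N\ge3$

$$
\boxed{\;
\begin{aligned}
Y&=-2(N+2)\eta\,\mathcal C_q, &
W&=-2(N+2)\eta\,\mathcal C_g+\tfrac{704}{9}-\tfrac{512}{3}\zeta_3,\\[2pt]
X&=(N+2)\,(\delta+\eta\,\mathcal C_q), &
P&=2\,[L_--(N+2)\delta-E]-H,\\[2pt]
X'&=2(N-1)\,(\delta+\eta\,\mathcal C_q), &
U+\tfrac12V&=L_--(N-1)\delta-\tfrac14W,\\[2pt]
Y'&=-4(N-1)\eta\,\mathcal C_q .
\end{aligned}\;}\tag{13}
$$

Every quantity on the right is available for general $N$ [3, 5, 6]. Table 1 lists the combinations (8), evaluated from Eqs. (3.1)–(3.7) of [9]. We have not evaluated $\mathcal C_{q,g}$, $E$ and $H$ numerically.

| $N$ | $L_-$ | $L_+$ | $E+\frac12(H+P)$ | $X+\frac12Y$ | $U+\frac12V+\frac14W$ |
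|---|---|---|---|---|---|
| 3 | 833.435 | −177.601 | 111.266 | 722.169 | 544.567 |
| 5 | 24.276 | −316.438 | −192.542 | 216.818 | −99.620 |
| 7 | −279.193 | −456.546 | −385.605 | 106.412 | −350.134 |
| 9 | −461.857 | −575.230 | −527.494 | 65.637 | −509.593 |
| 11 | −594.012 | −675.426 | −640.028 | 46.017 | −629.409 |
| 13 | −698.518 | −761.401 | −733.453 | 34.935 | −726.466 |

*Table 1: Quartic terms of the four-loop polarized anomalous dimensions in the combinations (8).*

The $\zeta_5$ terms of (8) take a short form. Let $D_0=1/N$, $D_1=1/(N+1)$ and $S_1=\sum_{k=1}^N1/k$. Inserting Eqs. (3.11)–(3.19) of [9] into (7) gives

$$
\begin{aligned}
L_-\big|_{\zeta_5}&=160\,[-16S_1^2+(48D_0-32D_1+36)S_1-6D_0^2-16D_1^2+3D_0-12D_1-21],\\
L_+\big|_{\zeta_5}&=160\,[-16S_1^2+(32D_0-48D_1+36)S_1-16D_0^2-6D_1^2+12D_0-3D_1-21].
\end{aligned}\tag{14}
$$

The difference contains the factor $D_0+D_1=(2N+1)\eta$. The apparent pole of $\delta$ at $N=-1/2$ therefore cancels, and

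$$
\begin{aligned}
\delta\big|_{\zeta_5}&=160\,\eta\,(16S_1+10\eta-9),\\
\Delta\hat\gamma_{qq}\big|_{\zeta_5}&=160\,[-16S_1^2+(16\eta+36)S_1-26\eta^2-\eta-21],\\
\Delta\hat\gamma_{gg}\big|_{\zeta_5}&=160\,[-16S_1^2+(64\eta+36)S_1+4\eta^2-28\eta-21].
\end{aligned}\tag{15}
$$

The diagonal entries depend on $N$ only through $S_1$ and $\eta$, as expected from reciprocity. We did not impose this property.

Our arguments can be compared with direct four-loop computations in the unpolarized case. There the derivation of (5) gives the relation observed in [9]. In (10), the kernel $(2-z)\,2g_1$ is replaced by $[1+(1-z)^2]F_2-z^2F_L$ for $xf_\gamma$ [11]. The factor $(N+2)\eta\,\mathcal C_i$ in $Y$ and $W$ then becomes

$$
\frac{N^2+N+2}{(N-1)N(N+1)}\,\mathcal C_{2,i}-\frac{\mathcal C_{L,i}}{N+1},\qquad i=q,g .\tag{16}
$$

The three-loop moments of [15] give the coefficients $c$ of the flavor factors $fl_{11}n_f$ and $fl^g_{11}n_f^2$ for $SU(3)$. Since $d^{abc}d^{abc}=5/6$, one has $\mathcal C_q=\frac{18}5c$ and $\mathcal C_g=\frac{48}5c$. Table 2 shows that the resulting values agree with the four-loop ones.

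| | $N$ | $c_2$ [15] | $c_L$ [15] | from (13), (16) | four loops [9] |
|---|---|---|---|---|---|
| $Y$ | 2 | −24.092013 | −7.736698 | 212.7152 | 212.71525 |
| $Y$ | 4 | −18.218846 | −5.058870 | 40.8130 | 40.812981 |
| $W$ | 2 | −0.900797 | −0.388940 | −106.3576 | −106.35762 |
| $W$ | 4 | −1.611817 | −0.398430 | −117.1116 | −117.11160 |

*Table 2: The unpolarized analogs of $Y$ and $W$, from three-loop Wilson coefficients and from the direct computation.*

The first moments, which enter the nucleon spin sum rule, are not covered by (13), since there is no local gauge-invariant gluon operator at $N=1$. When they are defined by the axial and Chern–Simons currents,² the anomaly gives $\Delta\gamma_{qg}=0$, $\Delta\gamma_{gg}=-\sum_k\beta_ka^{k+1}$ and $\Delta\gamma_{qq}=-2n_fa\,\Delta\gamma_{gq}$ [16]. Inserting the five-loop anomalous dimension of the axial current of Chen and Czakon [17] extends the NNLO evolution of $\Delta G$ in [16] by one order. For $SU(3)$ and $n_f=3$,

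$$
\Delta\gamma_{gq}(N=1)=-4a\,(1+19\,a+79.17\,a^2-1023.4\,a^3).\tag{17}
$$

Chen and Czakon found that their result contains no quartic invariant. This provides a polarized consistency check, if our relations are applied formally at $N=1$. The three-loop Ellis–Jaffe sum rule has no term of the form (9) [18], which gives $Y=0$. The equality of the column sums in (7) gives $X+Y/2=-\hat\beta_3$, and this vanishes by (12). Hence $X=Y=0$, in agreement with [17].

The strong coupling is extracted from the slope of $g_1$. At $O(a^4)$ this slope involves the Wilson coefficients through three loops and $\beta_0,\beta_1,\beta_2$, none of which contains a $d_{xy}$. The quartic part of its singlet component is therefore

$$
\frac{\partial g_1^{\rm S}(N,Q^2)}{\partial\ln Q^2}\doteq-\frac{\langle e^2\rangle}{2}\,a^4\left[\Delta\gamma_{qq}^{(3)}\,\Delta\Sigma(N,Q^2)+\Delta\gamma_{qg}^{(3)}\,\Delta G(N,Q^2)\right],\tag{18}
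$$

and it is completely determined by (2) and (13). The function $V$ enters only through the evolution of $\Delta G$ itself. A direct computation of $V$, which needs only graphs with one closed quark loop, would also give the purely gluonic term $U$. A full N³LO analysis of the polarized data requires, in addition, the four-loop terms built from quadratic Casimir invariants.

---

¹ They are scheme independent, since their charge structures first appear at this order. They drop out of $g_1$ for three flavors, where $\sum_fe_f=0$, but by (13) they still govern part of its evolution.

² We do not claim that the analytic continuation of (13) to $N=1$ agrees with this definition. That would require excluding contributions at $x=0$.
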